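# The essential minimum by counting digits: an elementary proof of Ballaÿ's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballaÿ proved Chen's conjecture that the essential minimum of a semipositive adelic $\mathbb R$-divisor with big underlying divisor equals its asymptotic maximal slope. We give a direct proof based on Bézout's theorem and the pigeonhole principle. It treats number fields and function fields together. It uses no arithmetic intersection theory, no arithmetic Bertini theorem, and no form of the Boucksom–Demailly–Păun–Peternell theorem.

## 1. Introduction

Let $K$ be a finite extension of $K_0=\mathbb Q$ or $K_0=\kappa(T)$, where $\kappa$ is any field. Fix a place $\infty$ of $K_0$, archimedean if $K_0=\mathbb Q$. Let $X$ be a normal, geometrically integral projective variety over $K$.

Let $\overline D=(D,(g_v)_v)$ be an adelic $\mathbb R$-Cartier divisor on $X$. Thus the $g_v$ are continuous Green functions, all but finitely many of them induced by a single model. We call $\overline D$ *semipositive* if each $g_v$ is a uniform limit of Green functions that are plurisubharmonic (for archimedean $v$) or induced by relatively nef models (for the other $v$).

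For $\phi\in H^0(X,nD)$ put $\|\phi\|_v(x)=|\phi(x)|_v\,e^{-ng_v(x)/2}$, and let $\|\phi\|_v$ be its supremum. Call $\phi$ *integral* if $\|\phi\|_v\le1$ for all $v\nmid\infty$, and put $\|\phi\|_\infty=\max_{v\mid\infty}\|\phi\|_v$. The *essential minimum* and the *asymptotic maximal slope* are
$$
\zeta(\overline D)=\sup_{U\subset X\text{ dense open}}\ \inf_{x\in U(\overline K)}h_{\overline D}(x),
$$
$$
\mu(\overline D)=\sup\Big\{-\tfrac1n\log\|\phi\|_\infty:\ n\ge1,\ 0\ne\phi\in H^0(X,nD)\text{ integral}\Big\}.
$$
Taking powers of $\phi$ shows that the last supremum is also the upper limit as $n\to\infty$, which is the definition in [Ba].

**Theorem 1** (Ballaÿ [Ba, Theorems 1.1 and 1.2]). *Suppose that $\overline D$ is semipositive and $D$ is big. Then $\zeta(\overline D)=\mu(\overline D)$. Moreover, $\zeta(\overline D)\ge0$ if and only if $\overline D$ is pseudo-effective.*

### Previous proofs

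The equality was conjectured by Chen. The toric case is due to Burgos Gil, Philippon and Sombra [BPS].

Over function fields, Ballaÿ uses the duality between pseudo-effective divisors and movable curves [BDPP]. Over number fields he uses Ikoma's arithmetic analogue [Ik], arithmetic intersection theory and an arithmetic Bertini theorem. Ikoma's theorem in turn rests on arithmetic Fujita approximation [Ch, Yu2] and Yuan's arithmetic Siu inequality [Yu1].

Qu and Yin [QY] removed the semipositivity hypothesis over number fields, using Ikoma's theorem and a finer Bertini theorem. Szachniewicz [Sz] reproved their result from the differentiability of the arithmetic volume and arithmetic Bertini theorems. We do not reprove that extension. On the projective line over $\mathbb Q$ there is also an approach by linear programming duality [BMQS].

### What is new

The proof is new. We establish the following statement about polynomials by a direct count. Put $\mathcal O=\mathbb Z$, or $\mathcal O=\kappa[T]$ with $|T|_\infty=e$. Seminorms are taken with respect to $|\cdot|_\infty$, and are ultrametric in the function field case.

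**Theorem 2.** *Let $Y\subset\mathbb P^N_{K_0}$ be an integral closed subscheme, and let $\zeta(Y)$ be the essential minimum of the Weil height $h$ on $Y$. Let $R=\bigoplus R_n$ be the image of $\mathcal O[u_0,\dots,u_N]$ in the homogeneous coordinate ring of $Y$. Suppose that the spaces $K_0R_n$ carry seminorms with $\|fg\|\le\|f\|\,\|g\|$ and $\|u_j\|\le1$. Then*
$$
\zeta(Y)\ \le\ \mu:=\sup\Big\{-\tfrac1n\log\|f\|:\ n\ge1,\ 0\ne f\in R_n\Big\}.
$$

Here is the idea. Cut $Y$ down to a finite scheme by small sections $x_1,\dots,x_d$. If its points have large height, then on this scheme there are many residues modulo a suitable section $w$. Use these residues as digits $b_\alpha$. As with decimal expansions, the sections
$$wa+\sum_\alpha b_\alpha x^\alpha$$
are pairwise distinct. If $\zeta(Y)>\mu$, this produces more small sections than can be packed into the unit ball.

Theorem 1 follows by the standard approximation of a semipositive metric, one place at a time, by Fubini–Study metrics. An appendix, not used elsewhere, derives the companion statement of [Ba, Theorem 1.2] on the absolute minimum.

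Some ideas have precedents. Step 2 below is a form of geometric Fujita approximation for graded linear series [LM], which we prove by a zero estimate; compare the use of jets in [Na]. Counting small sections by leading terms appears in [Yu2], and working just below the maximal slope appears in [BS]. No result of these papers is used.

## 2. Conventions and two lemmas

Viewing $X$ as a scheme over $K_0$ changes neither heights nor sections nor their norms. **From now on $K=K_0$**, and varieties are integral but not necessarily geometrically integral.

In the function field case, replace $T$ by a rational function whose only pole is $\infty$. This rescales heights and logarithms of norms by a common factor. We may therefore assume that $|T|_\infty=e$ and $\prod_v|a|_v=1$ for $a\in K^\times$. Fix an extension of each $|\cdot|_v$ to $\overline K$.

Write $\ell(\Sigma)=\log\#\Sigma$ if $K=\mathbb Q$, and $\ell(\Sigma)=\dim_\kappa\Sigma$ if $K=\kappa(T)$. In the second case, every set that we count will be a $\kappa$-vector space.

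Let $S\ni\infty$ be a finite set of places, and let $w$ be an injective endomorphism of a finite free $\mathcal O_S$-module $B$. Elementary divisors and the product formula give
$$
\ell(B/wB)=\sum_{v\in S}\log|\det w|_v. \tag{1}
$$

We use two textbook facts, valid over any field. Let $\operatorname{Spec}C$ be a regular affine variety of dimension $d$, and let $x_1,\dots,x_d\in C$ have finitely many common zeros. Put $I=(x_1,\dots,x_d)$.

* **Regular sequences** [Ma, §§14, 16, 17]. The $C/I$-module $I^j/I^{j+1}$ is free on the monomials $x^\alpha$ with $|\alpha|=j$. Replacing one $x_i$ by $x_i^m$ multiplies $\dim_KC/I$ by $m$.
* **Bézout** [Fu, §§7.1, 8.4, 12.3]. Suppose that $\operatorname{Spec}C$ is a standard affine chart of a projective variety $V$, and that the $x_i$ come from forms of degree $m$. Then $\dim_KC/I\le m^d\deg V$. Equality holds if the forms have no common zero on $V$ outside the chart.

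**Lemma 3** (packing). *Let $\Lambda$ be an $\mathcal O$-submodule of a seminormed $K$-vector space, and let $\rho>0$ and $\tau\ge0$. Suppose that $\Sigma\subset\Lambda$ spans a space of dimension at most $r$, and that its elements have seminorm less than $\rho e^\tau$. Then*
$$
\ell(\Sigma)\le\ell\big(\{a\in\Lambda:\|a\|<\rho\}\big)+r(\tau+2).
$$

*Proof.* Over $\mathbb Q$, take a maximal subset of $\Sigma$ with mutual distances at least $\rho$. Comparing volumes of balls, in the real span modulo the kernel of the seminorm, shows that it has at most $(2e^\tau+1)^r$ elements. Every element of $\Sigma$ is at distance less than $\rho$ from one of them.

Over $\kappa(T)$, let $M$ be the open ball of radius $\rho e^\tau$ in the span of $\Sigma$. It is a torsion-free module of rank at most $r$ over the valuation ring of $\infty$. Hence $\dim_\kappa M/T^{-j}M\le jr$. Take $j=\lceil\tau\rceil$. ∎

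**Lemma 4** (no cancellation). *Fix $M\ge0$ and places $v_1,\dots,v_r$, with repetitions allowed. There are a finite set $\mathcal C\subset\mathcal O$ and $\eta>0$ with the following property. For any $\xi_1,\dots,\xi_r\in\overline K^{M+1}$, some $c\in\mathcal C$ satisfies*
$$
\Big|\sum_{j=0}^Mc^j\xi_{ij}\Big|_{v_i}\ge\eta\max_j|\xi_{ij}|_{v_i}\qquad(1\le i\le r).
$$

*Proof.* Take any $\mathcal C$ with $rM+1$ elements. By Lagrange interpolation, the coefficients of a polynomial of degree at most $M$ are bounded by a constant times its largest value at any $M+1$ points of $\mathcal C$. So for small $\eta$, each $i$ excludes at most $M$ values of $c$. ∎

## 3. Proof of Theorem 2

Let $d=\dim Y$. We have $\mu\ge0$ because $\|u_j\|\le1$, and we may assume $\mu<\infty$. Fix $t<\mu$, $\lambda<\zeta(Y)$ and $\varepsilon>0$. We shall prove
$$
\lambda\le(1+\varepsilon)^d\big(\mu+(d+1)(\mu-t)\big). \tag{2}
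$$
The theorem follows on letting $t\to\mu$, $\varepsilon\to0$ and $\lambda\to\zeta(Y)$.

### Step 1. Small sections, and an upper bound for their number

Choose a nonzero form $g\in R$ such that the open set $\{g\ne0\}$ is regular and $h\ge\lambda$ on it. Choose a nonzero form $f\in R$ with $\|f\|<e^{-t\deg f}$. For large $j$, the form $s=gf^j$ satisfies $\|s\|<e^{-pt}$, where $p=\deg s$. Put
$$
A_n=s^{-n}R_{np},\qquad A=\bigcup_nA_n,\qquad \|a\|_n=e^{npt}\|s^na\|\quad(a\in KA_n).
$$
The $\mathcal O$-algebra $A$ is generated by $A_1$. The affine variety $U=\operatorname{Spec}A_K=\{s\ne0\}$ is regular, and $h\ge\lambda$ on it. We have
$$
\|ab\|_{m+n}\le\|a\|_m\|b\|_n,\qquad\|1\|_1<1. \tag{3}
$$

Define
$$
\Gamma_n=\{a\in A_n:\|a\|_n<1\},\qquad W_n=\operatorname{span}_K\Gamma_n,\qquad r_n=\dim W_n.
$$
By (3), we have $\Gamma_m\Gamma_n\subset\Gamma_{m+n}$, and the sets $\Gamma_n$ increase and exhaust $A$.

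By the definition of $\mu$, every nonzero $a\in A_n$ has $\|a\|_n\ge e^{-np(\mu-t)}$. Lemma 3 therefore gives
$$
\ell(\Gamma_n)\le r_n\big(np(\mu-t)+2\big). \tag{4}
$$

### Step 2. A zero estimate

*Claim. There are $q\ge1$ and $x_1,\dots,x_d\in\Gamma_q$ such that $E=\dim_KA_K/(x_1,\dots,x_d)$ is finite and positive, and*
$$
r_n\le\big((1+\varepsilon)^d+o(1)\big)\,\gamma n^d,\qquad\text{where }\gamma=\frac{E}{d!\,q^d}. \tag{5}
$$

This is trivial for $d=0$, so assume $d\ge1$. For $n\ge n_0$, the space $W_n$ contains $1$ and generates $A_K$. It embeds $U$ as a standard affine chart of a projective variety $Y_n$, whose space of linear forms is $W_n$.

Products of $m$ elements of $W_n$ lie in $KA_{nm}$. Comparing Hilbert polynomials gives $\deg Y_n\le(np)^d\deg Y$. Hence
$$\delta=\sup_{n\ge n_0}\frac{\deg Y_n}{n^d}$$
is finite. Fix $n_1\ge n_0$ with $\delta n_1^d\le(1+\varepsilon)\deg Y_{n_1}$, and a basis $f_0,\dots,f_M\in\Gamma_{n_1}$ of $W_{n_1}$.

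Given finitely many points of $Y_{n_1}$, Lemma 4 provides a form $\sum_jc^jf_j^m$ that vanishes at none of them. Here $c$ lies in a finite set independent of $m$, so this form belongs to $\Gamma_{n_1m}$ for large $m$.

Choose $d$ such forms successively. Require that each be not identically zero on any component of the zero set of its predecessors, both in $Y_{n_1}$ and in $Y_{n_1}\setminus U$. Their common zero set is then finite and contained in $U$. Raise them to powers to obtain forms $x_1,\dots,x_d$ of a common degree $m_1$, and put $q=n_1m_1$. Bézout gives $E=m_1^d\deg Y_{n_1}$, so
$$\delta q^d\le(1+\varepsilon)E.$$

Put $I=(x_1,\dots,x_d)\subset A_K$, and suppose that $0\ne a\in W_{mq}\cap I^j$ with $m,j\ge1$. We bound $j$. For this purpose only, make a general $K$-linear change of the $x_i$. Since $K$ is infinite, we can arrange that $x_1,\dots,x_{d-1},a$ have finitely many common zeros in $U$. Apply Bézout to the linear forms $x_1^m,\dots,x_{d-1}^m,a$ on $Y_{mq}$:
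$$
\begin{aligned}
(1+\varepsilon)Em^d\ \ge\ \deg Y_{mq}
&\ge\dim A_K/(x_1^m,\dots,x_{d-1}^m,a)\\
&=m^{d-1}\dim A_K/(x_1,\dots,x_{d-1},a)\\
&\ge m^{d-1}\dim A_K/(x_1,\dots,x_{d-1},x_d^j)=m^{d-1}jE.
\end{aligned}
$$
Thus $j\le J:=\lfloor(1+\varepsilon)m\rfloor$. So $W_{mq}$ injects into $A_K/I^{J+1}$, which has dimension $E\binom{J+d}{d}$. Since $r_n$ is nondecreasing, (5) follows.

### Step 3. Large height gives many digits

From now on, let $I=(x_1,\dots,x_d)$ denote the ideal in $A_S=A\otimes\mathcal O_S$. By generic freeness, we can choose the finite set $S\ni\infty$ so that $B=A_S/I$ is free of rank $E$ over $\mathcal O_S$. Then
$$
I^j/I^{j+1}\text{ is a free }B\text{-module on the monomials }x^\alpha,\ |\alpha|=j. \tag{6}
$$
Indeed, these monomials generate. They satisfy no relation after tensoring with $K$, and $B$ is torsion-free.

Let $P_1,\dots,P_E\in U(\overline K)$ be the points of $\operatorname{Spec}B_K$, listed with multiplicity. Put $y_j=u_j^p/s\in A_1$. For $v\notin S$ we have $|y_j(P_i)|_v\le1$, because $B$ is finite over $\mathcal O_S$. The family $(P_i)$ is stable under conjugation, so
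$$
\sum_{v\in S}\sum_i\log\max_j|y_j(P_i)|_v\ \ge\ \sum_{v}\sum_i\log\max_j|y_j(P_i)|_v=p\sum_ih(P_i)\ \ge\ Ep\lambda.
$$

Let $k\ge1$. Apply Lemma 4 to the vectors $(y_j(P_i)^k)_j$, for all $i$ and all $v\in S$. It gives an element
$$w=\sum_jc^jy_j^k\in A_k.$$
Multiplication by $w$ on $B$ has determinant $\prod_iw(P_i)\ne0$. Using (1), and the bound $\|y_j\|_1\le e^{p\mu}$, we obtain
$$
\ell(B/wB)\ge E(kp\lambda-C),\qquad\|w\|_k+1\le e^{kp\mu+C}, \tag{7}
$$
with a constant $C\ge0$ **independent of $k$**.

Choose a set of *digits* $\Delta\subset A$ that maps bijectively onto $B/wB$. To do so, choose representatives in $A_S$ and clear denominators by an $S$-unit. In the function field case, take $\Delta$ to be a $\kappa$-subspace. In both cases $\Delta\subset\Gamma_l$ for some $l$.

### Step 4. The count

Keep $k$ fixed. For large $n$, put $m=\lfloor(n-l)/q\rfloor$. Let $\Sigma\subset A_{n+k}$ be the set of elements
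$$
wa+\sum_{|\alpha|\le m}b_\alpha x^\alpha,\qquad a\in\Gamma_n,\quad b_\alpha\in\Delta.
$$

*These elements are pairwise distinct.* Suppose that
$$w(a'-a)=\sum_\alpha(b_\alpha-b'_\alpha)x^\alpha.$$
If some digits differ, let $j$ be the least value of $|\alpha|$ with $b_\alpha\ne b'_\alpha$. Then $w(a'-a)\in I^j$. By (6), $w$ acts injectively on each $I^i/I^{i+1}$, so $a'-a\in I^j$. Comparing coefficients in $I^j/I^{j+1}$ shows that $b_\alpha$ and $b'_\alpha$ have the same image in $B/wB$ whenever $|\alpha|=j$. This contradicts the choice of $\Delta$. So all digits agree, and then $a=a'$.

*These elements have bounded seminorm.* Put $\theta=\max(\|1\|_q,\|x_1\|_q,\dots,\|x_d\|_q)<1$. By (3), for large $n$,
$$
\Big\|\sum b_\alpha x^\alpha\Big\|_{n+k}\le\binom{m+d}{d}\theta^m<1.
$$
By (7), the elements of $\Sigma$ therefore satisfy $\|\cdot\|_{n+k}<e^{kp\mu+C}$. By (3) again, $\Sigma\subset\Gamma_{n+k'}$ for some $k'$ independent of $n$.

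Lemma 3 now gives
$$
\ell(\Gamma_n)+\binom{m+d}{d}\ell(B/wB)=\ell(\Sigma)\le\ell(\Gamma_{n+k})+r_{n+k'}\,(kp\mu+C+2).
$$
Put $\beta=\lambda-(1+\varepsilon)^d\mu$. Since $E\binom{m+d}{d}\sim\gamma n^d$, the estimates (5) and (7) yield
$$
\ell(\Gamma_{n+k})-\ell(\Gamma_n)\ge\big(kp\beta-C'+o(1)\big)\gamma n^d,
$$
with $C'$ independent of $k$. Summing over multiples of $k$, we find
$$
\ell(\Gamma_n)\ge\Big(p\beta-\frac{C'}k+o(1)\Big)\frac{\gamma n^{d+1}}{d+1}\qquad(k\mid n,\ n\to\infty).
$$
On the other hand, (4) and (5) give
$$
\ell(\Gamma_n)\le\big((1+\varepsilon)^dp(\mu-t)+o(1)\big)\gamma n^{d+1}.
$$
Let $n\to\infty$, and then $k\to\infty$. We get $\beta\le(d+1)(1+\varepsilon)^d(\mu-t)$, which is (2). ∎

## 4. Proof of Theorem 1

If $\phi\in H^0(X,nD)$ is integral and nonzero, the definition of the height gives $nh_{\overline D}\ge-\log\|\phi\|_\infty$ outside its zero locus. Hence $\mu(\overline D)\le\zeta(\overline D)$. We prove the reverse inequality.

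### Ample $\mathbb Q$-divisors

We use the standard Fubini–Study approximation of semipositive metrics [Zh, Mo1, CM1]. It is a local statement and involves no heights.

**Lemma 5.** *Let $\overline D$ be semipositive, with $D$ an ample $\mathbb Q$-divisor. Let $v$ be a place and $\varepsilon>0$. For all sufficiently divisible $n$, there is a finite set $F_v\subset H^0(X,nD)$ such that*
$$
e^{-n\varepsilon}\le\max_{\phi\in F_v}\|\phi\|_v(x)\le1\qquad\text{for all }x\in X_v^{\rm an}.
$$

*Proof.* By taking powers, it suffices to treat one $n$. By density, it suffices to find sections over $K_v$.

Let $v$ be archimedean. For a semiample bundle with a continuous plurisubharmonic metric, and any point $x$, some power of the bundle has a nonzero section $\phi$, of degree $n$ say, with $\|\phi\|_v(x)\ge e^{-n\varepsilon/2}\|\phi\|_v$. This is [Mo1, Theorem 0.2], extending [Zh, Theorem 3.5]. Normalize these sections, select finitely many by compactness, raise them to a large common degree, and take real and imaginary parts.

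Let $v$ be non-archimedean. We may assume that $g_v$ comes from a nef model $\mathcal D$. On that model choose an ample $\mathbb Q$-divisor $\mathcal H$, with generic fibre $H$, such that $D-H$ is ample. For small rational $\eta>0$, the divisor $(1-\eta)\mathcal D+\eta\mathcal H$ is ample. It becomes rational after an arbitrarily small vertical perturbation. Take generating sections of its $n$-th multiple. Multiply them by the sections of $n\eta(D-H)$ obtained as powers of a fixed base-point-free family. The products satisfy $\frac1n\log\max\|\phi\|_v(x)=O(\eta)$ uniformly in $x$, and it remains to rescale them by a constant. ∎

**Lemma 6.** *Under the same hypotheses, there are $n\ge1$, $b>0$ and integral sections $\phi_0,\dots,\phi_N\in H^0(X,nD)$ without common zero such that $\|\phi_j\|_\infty\le b$ and the morphism $\iota=(\phi_0:\dots:\phi_N)$ satisfies*
$$
h(\iota(x))\ge n\big(h_{\overline D}(x)-\varepsilon\big)+\log b\qquad\text{for all }x\in X(\overline K).
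$$

*Proof.* We may assume that $D$ is Cartier and base-point-free. A basis $F$ of $H^0(X,D)$ satisfies $\max_{\phi\in F}\|\phi\|_v(x)=1$ for all $x$ and all $v$ outside a finite set $S\ni\infty$. For $v\in S$ take $F_v$ from Lemma 5, with a common $n$ and with $\varepsilon/\#S$ in place of $\varepsilon$.

Make all these sections integral by multiplying them by nonzero elements of $\mathcal O$, as follows.

* Multiply $\{\phi^n:\phi\in F\}$ by an $S$-unit.
* For $v\in S\setminus\{\infty\}$, multiply $F_v$ by an element prime to $v$.
* Multiply $F_\infty$ by an element $c$ such that $b=|c|_\infty$ exceeds the norms at $\infty$ of all the preceding sections.

Let $\{\phi_j\}$ be the union of the resulting sets. The difference $h(\iota(x))-nh_{\overline D}(x)$ is the average of $\sum_v\log\max_j\|\phi_j\|_v$ over the conjugates of $x$. By construction it is at least $\log b-n\varepsilon$. ∎

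Apply Theorem 2 to $Y=\iota(X)$. The elements of $R_m$ are integral sections of $mnD$, and we give them the seminorm $b^{-m}\|\cdot\|_\infty$. The image of a dense open subset of $X$ contains a dense open subset of $Y$. Hence
$$
n\big(\zeta(\overline D)-\varepsilon\big)+\log b\le\zeta(Y)\le n\mu(\overline D)+\log b.
$$
This proves $\zeta(\overline D)=\mu(\overline D)$ when $D$ is an ample $\mathbb Q$-divisor.

### Big $\mathbb R$-divisors

Multiplying sections shows that $\mu$ is superadditive and homogeneous under positive rational scalars. Also $\mu>-\infty$ whenever the underlying divisor is big, since every section has a nonzero scalar multiple that is integral.

Write $D=\sum a_iH_i$ with $a_i\in\mathbb R$ and the $H_i$ effective and very ample. Give $H_i$ the Green functions $2\log\max_j|f_j|_v$, where $(f_j)$ is a basis of $H^0(X,H_i)$ containing $1$. Then $\overline H_i$ is semipositive and $h_{\overline H_i}\ge0$. The section $1$ shows that $\mu(a\overline H_i)\ge0$ for every real $a\ge0$.

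Fix a positive integer $M$ such that $\overline G=M\overline D-\sum\overline H_i$ has big underlying divisor. For rational $\eta>0$, choose $0<\eta_i<\eta$ with $a_i+\eta_i\in\mathbb Q$. Then $\overline D'=\overline D+\sum\eta_i\overline H_i$ is semipositive. Since $D$ is nef, $D'$ is an ample $\mathbb Q$-divisor. From
$$
(1+M\eta)\overline D=\overline D'+\sum(\eta-\eta_i)\overline H_i+\eta\overline G
$$
we obtain
$$
(1+M\eta)\mu(\overline D)\ge\mu(\overline D')+\eta\mu(\overline G)=\zeta(\overline D')+\eta\mu(\overline G)\ge\zeta(\overline D)+\eta\mu(\overline G).
$$
Letting $\eta\to0$ proves $\zeta(\overline D)=\mu(\overline D)$.

### The reformulation by pseudo-effectivity

By definition, $\overline D$ is pseudo-effective if $\overline D+\overline B$ is big for every big $\overline B$. We use the standard dictionary: $\overline B$ is big if and only if $B$ is big and $\mu(\overline B)>0$ ([Ch, Proposition 3.11], [CM2, Proposition 6.4.18]).

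If $\mu(\overline D)\ge0$, superadditivity shows that $\overline D$ is pseudo-effective. Conversely, suppose that $\overline D$ is pseudo-effective. Let $\overline B$ be $\overline D$ with $g_\infty$ increased by $2c$, where $c>-\mu(\overline D)$. Then $\overline B/m$ is big for every $m\ge1$, so
$$
0<\mu(\overline D+\overline B/m)=(1+1/m)\mu(\overline D)+c/m.
$$
Hence $\mu(\overline D)\ge0$. This completes the proof of Theorem 1. ∎

## Appendix. The absolute minimum

Ballaÿ deduces the following complement from Theorem 1 and the arithmetic Nakai–Moishezon criterion. For completeness we derive it from Theorem 2 without quoting that criterion. The induction in (b) follows Zhang [Zh] and Moriwaki [Mo2].

Put $\zeta_{\rm abs}=\inf_xh_{\overline D}(x)$. Let $\mu_{\min}$ be the supremum of those $t$ such that, for all large $n$, the space $H^0(X,nD)$ is spanned by integral sections with $\|\phi\|_\infty\le e^{-nt}$.

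**Theorem 7.** *If $\overline D$ is semipositive and $D$ is a big and semiample $\mathbb Q$-divisor, then $\zeta_{\rm abs}=\mu_{\min}$.*

*Proof.* **(a) Lemmas 5 and 6 hold for such $D$.** Only Lemma 5 at a non-archimedean place needs an argument, and only if $D$ is not ample. Work over $K_v$. After scaling, $D=\pi^*D'$, where $\pi\colon X\to X'$ is birational with connected fibres and $D'$ is ample. It suffices to show that the Green function of a nef model of $D$ descends to that of a model of $D'$. That model is then nef, since nefness can be tested after pullback.

Subtract the pullback of any model Green function of $D'$. What remains is a *model function* $f$ on $X(\overline K_v)$, that is, the Green function of a vertical divisor. On a smooth curve mapping into a fibre of $\pi$, this vertical divisor is nef. By Zariski's lemma it is a multiple of the special fibre. Hence $f=f'\circ\pi$ for some function $f'$.

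We claim that, for any surjection $\pi\colon X\to X'$ of reduced projective schemes, $f'$ is a model function whenever $f'\circ\pi$ is. Recall from [BE, §5] that model functions are the real linear combinations of the functions
$$[a:b]=\log\frac{\max_i|a_i|}{\max_j|b_j|},$$
where $a$ and $b$ are finite base-point-free families of sections of one power of a fixed ample bundle. In particular, model functions extend from closed subschemes and are constant on balls of some fixed radius. The functions $[a:b]$ all take values in a single $\mathbb Q$-line. Expanding the coefficients in a $\mathbb Q$-basis of $\mathbb R$ therefore reduces the claim to rational coefficients.

Use noetherian induction on $X'$. Spread out a closed point of a generic fibre of $\pi$. This gives a form $r$ on $X'$ and a finite free cover $\widetilde V$ of $V=\{r\ne0\}\ne\emptyset$ that factors through $X$. We may assume that the ample bundle of $X$ is trivial on $\widetilde V$.

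By induction, $f'$ is a model function on $\{r=0\}$. After subtracting an extension and scaling, we may assume that $f'=0$ there and that $f'\circ\pi=[a:b]$. By the Łojasiewicz inequality [JKS], points of $X$ where $\|r\|$ is small are uniformly close to the zero set of $r$. So $f'=0$ on some tube $\|r\|\le\eta$.

Let $a'$ and $b'$ be the coefficients of the norms from $\widetilde V$ to $V$ of the linear polynomials $\sum a_iZ_i$ and $\sum b_jZ_j$, multiplied by one high power of $r$. These are families of forms on $X'$, each with zero set $\{r=0\}$. Gauss's lemma gives
$$[a':b']=\deg(\widetilde V/V)\,f'\quad\text{on }V.$$
The two maxima are equal inside the tube and bounded below outside it. Adjoin the same sufficiently small base-point-free family to both $a'$ and $b'$. The formula then holds on all of $X'$, which proves the claim.

**(b) A covering estimate.** Let $Y\subset\mathbb P^N$ be closed, and let $\tau<\inf_Yh$. Give $K[u]=K[u_0,\dots,u_N]$ the $\ell^1$-norm on coefficients, or the maximum norm in the function field case. For a homogeneous ideal $J\supset I(Y)$, let $\|\cdot\|_J$ be the quotient seminorm, and put
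$$
\rho_J(m)=\sup_{g\in K[u]_m}\ \inf_{f\in\mathcal O[u]_m}\|g-f\|_J<\infty.
$$
We claim that $\rho_J(m)=O(e^{-m\tau})$. For $a\in\mathcal O[u]_l$ we have
$$
\rho_J(m)\le\rho_{J+(a)}(m)+\|a\|_J\,\rho_{(J:a)}(m-l). \tag{8}
$$
To see this, first approximate $g$ modulo $J+(a)$. Then approximate the resulting coefficient of $a$ modulo $(J:a)$.

Let $J$ be a maximal counterexample. It is neither the unit ideal nor the irrelevant ideal. If $J$ is not prime, choose $a$ such that $J+(a)$ and $(J:a)$ both strictly contain $J$. Then (8) gives a contradiction. If $J$ is prime, Theorem 2 gives $a\notin J$ with $\|a\|_J<e^{-l\tau}$. Now $(J:a)=J$, and (8) shows that $e^{m\tau}\rho_J(m)$ is bounded. This is again a contradiction.

**(c) Conclusion.** Since $D$ is semiample, $\mu_{\min}\le\zeta_{\rm abs}$. Conversely, let $t<t'<\zeta_{\rm abs}$. Apply Lemma 6 with $\varepsilon<\zeta_{\rm abs}-t'$. Then apply (b) with $Y=\iota(X)$, $J=I(Y)$ and $\tau=nt'+\log b$.

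For large $m$, choose $c\in K$ with $\rho_J(m)<|c|_\infty=O(e^{-m\tau})$. Choose $f_j\in\mathcal O[u]_m$ with $\|f_j-cu_j^m\|_J<|c|_\infty$. Then $f_j$ does not vanish at any point of $Y$ where $|u_j|_\infty$ is maximal.

The sections $f_j(\phi_0,\dots,\phi_N)$ of $mnD$ are therefore integral and have no common zero. Their norms are at most $e^{-mnt}$ once $m$ is large. By Serre's finiteness theorem, $\bigoplus_iH^0(X,iD)$ is a finite module over the algebra they generate. Multiplying fixed integral module generators by monomials in these sections shows that $\mu_{\min}\ge t$. ∎
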